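\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sbs}{\subseteq}
\newcommand{\ns}{\emptyset}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\rirr}{$\R^2$-ir\-re\-du\-ci\-ble}
\newcommand{\birr}{$\bd$-ir\-re\-du\-ci\-ble}
\newcommand{\SW}{\mathcal{S}(W)}
\newcommand{\EW}{\mathcal{E}(W)}
\newcommand{\SL}{\mathcal{S}(L)}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\whC}{\widehat{C}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Inte}{Int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
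\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[The complex of end reductions]
{The complex of end reductions \\ of a contractible open 3-manifold: \\
realizing every countable complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To each irreducible, contractible, open 3-manifold $W$ other than $\R^3$ Myers
attached a simplicial complex $\SW$, built from the isotopy classes of end
reductions of $W$. He constructed \rirr\ examples for which $\SW$ is a line.

We show that every countable simplicial complex is $\SW$ for some \rirr\ $W$.
This is deduced from the theorem that every countable join semilattice is the
ordered set of all isotopy classes of end reductions of such a $W$. The
construction is equivariant. In particular, if $G$ is a countable free product of
infinite cyclic groups and infinite closed surface groups, then there are
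uncountably many \rirr\ $W$ such that the fundamental groups of the 3-manifolds
covered by $W$ are exactly the subgroups of $G$.
\end{abstract}

\maketitle

%Section 1
\section{Introduction}

By a \textit{Whitehead manifold} one means a contractible, irreducible, open
3-manifold $W$ other than $\R^3$. Brin and Thickstun \cite{BT} showed that a
suitable compact submanifold $J$ of $W$ determines, up to isotopy, an open subset
of $W$ called the end reduction of $W$ at $J$. Roughly speaking, it is what
remains when the terms of an exhaustion of $W$ are compressed as far as possible
in the complement of $J$. The set $\EW$ of isotopy classes of end reductions is
preordered by inclusion up to isotopy.

In \cite{MyEndcov} Myers used the \rirr\ members of $\EW$, those containing no
non-trivial plane, to define a simplicial complex $\SW$. Extending work of Wright
\cite{Wr}, he proved that a non-trivial covering translation of $W$ fixes no
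element of $\EW$. Hence if $\SW$ is non-empty, then its automorphism group
contains a copy of the fundamental group of every 3-manifold covered by $W$.

Few of these complexes have been computed. Myers showed in \cite{MyEndcov} that
$\SW$ is a triangulation of $\R$ for certain variants of an example of Scott and
Tucker \cite{ST}. In \cite{MyComplex} he constructed a second uncountable family
of \rirr\ manifolds with this complex and classified all their end reductions.
These manifolds cover 3-manifolds with infinite cyclic fundamental group and
non-trivially cover no others. An extension to free groups is announced in
\cite{MyComplex}, but we know of no written account of it. For manifolds which are
not \rirr\ the corresponding statement about free groups is proved in
\cite{MyFree}. Finally, it is shown in \cite{MyPlanes} that a finitely generated
group of covering translations of an \rirr\ Whitehead manifold with open quotient
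is a free product of infinite cyclic groups and infinite closed surface groups,
and that all these groups occur. That paper does not determine which other groups
act on its examples.

In the present paper we determine which complexes occur as $\SW$. The complex is
always countable, and there is no other restriction. Call a group
\textit{admissible} if it is a free product of countably many (possibly finitely
many, or no) infinite cyclic groups and infinite closed surface groups. Our main
results are the following.
\begin{enumerate}
\item \textit{Every non-empty countable join semilattice is isomorphic to $\EW$
for some \rirr\ Whitehead manifold $W$ all of whose end reductions are \rirr.}
(Theorem \ref{lattice}, which also allows a group action.)
\item \textit{Let an admissible group $G$ act on a non-empty countable simplicial
complex $\KK$, freely on the vertices. Then there are $2^{\aleph_0}$ pairwise
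non-homeomorphic \rirr\ Whitehead manifolds $W$ on which $G$ acts by covering
translations and for which $\SW$ is equivariantly isomorphic to $\KK$.} (Theorems
\ref{complex} and \ref{many}.)
\item \textit{For each admissible $G$ there are $2^{\aleph_0}$ \rirr\ Whitehead
manifolds $W$ such that the fundamental groups of the 3-manifolds covered by $W$
are exactly the subgroups of $G$.} (Corollary \ref{groups}.)
\end{enumerate}
In (2) the complex need not be connected, locally finite, or finite dimensional,
and all the end reductions of $W$ are classified. The existence theorem of
\cite{MyComplex} corresponds to the case of $\Z$ acting on a line. For finitely
generated $G$ the hypotheses of (2) are also necessary (Corollary \ref{sharp}).

As in \cite{MyComplex}, $W$ is a union of non-compact handlebodies, the end
reductions are unions of compact handlebodies made from some of the handles, and
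the classification depends on showing that certain knots are disk busting.
Sections \ref{secbust} and \ref{seccomplex} adapt arguments from that paper. The
new feature is that a finite set of handles at one stage is made to run
essentially through a prescribed set of handles at the next stage, while its
proper subsets need not do so. This is achieved with the tangles of Brunnian type
supplied by Kawauchi's imitation theory \cite{Kaw}. The idea of prescribing the
behavior of all sublinks of a link goes back to Debrunner \cite{De} and, for
hyperbolic links, to Kanenobu \cite{Kan}.

Sections \ref{secback} and \ref{secer} contain the definitions and the results
which we quote. Section \ref{seccore} introduces the handlebodies. Sections
\ref{secbust} and \ref{secarcs} give two ways of embedding one of them in another,
and section \ref{seccon} alternates these embeddings to produce $W$. Section
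\ref{secprop} shows that $W$ is an \rirr\ Whitehead manifold. Section
\ref{seccomplex} computes $\EW$ and $\SW$. Section \ref{secmany} produces
uncountably many examples and gives the application to covering spaces.

%Section 2
\section{Background}\label{secback}

We work with PL manifolds and use the terminology of \cite{He} and \cite{Ja}. The
manifold interior of $X$ is $\inte X$, while $\Inte X$ and $\Fr X$ are its
topological interior and frontier in an ambient space. A regular neighborhood of
$\Ga$ is written $N(\Ga)$, and the closure of its complement is the
\textit{exterior} of $\Ga$. We use the loop theorem without comment, as well as the
fact that if a manifold is split along two-sided surfaces which are
$\pi_1$-injective in the adjacent pieces, then the pieces are $\pi_1$-injective in
the manifold. A knot $\ka$ in the interior of a handlebody $C$ is \textit{disk
busting} if $\bd C$ is incompressible in $C-\ka$.

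A \textit{quasi-exhaustion} in a Whitehead manifold $W$ is a sequence of compact,
connected 3-manifolds $C_n\sbs\inte C_{n+1}$ such that no $W-\inte C_n$ has a
compact component. Its \textit{layers} are the manifolds $C_{n+1}-\inte C_n$. If
its union is $W$ it is an \textit{exhaustion}. The \textit{genus} of $W$ is the
least value, over all exhaustions, of the supremum of the genera of the $\bd C_n$.
We say that $W$ is \textit{\rirr} if every plane embedded in $W$ as a closed subset
bounds a closed subset homeomorphic to $\R^2\times[0,\infty)$.

Call a compact 3-manifold \textit{good} if it is irreducible and \birr\ and no
properly embedded incompressible annulus joins two different components of its
boundary.

\begin{lem}[Scott--Tucker, Myers]\label{planes}
Suppose each compact subset of a Whitehead manifold $W$ lies in the first term of a
quasi-exhaustion $\{C_n\}$ by handlebodies such that the layers are good and each
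$\bd C_n$ is incompressible in $W-\inte C_n$. Then $W$ is \rirr.
\end{lem}

\begin{proof} See Lemma 2.1 of \cite{MyComplex}, which rests on Lemmas 4.1 and 4.2
of \cite{ST}. \end{proof}

A compact, connected, orientable 3-manifold is \textit{excellent} if it is
irreducible and \birr, is not a 3-ball, contains a two-sided properly embedded
incompressible surface, and has the property that all its properly embedded
incompressible annuli and tori are $\bd$-parallel. Excellent manifolds are good. A
properly embedded 1-manifold is \textit{excellent} if its exterior is. A
\textit{$k$-tangle} consists of $k$ disjoint properly embedded arcs in a 3-ball.

\begin{lem}[Myers]\label{excel}
In a compact, connected, orientable 3-manifold with no 2-sphere boundary component,
each non-empty properly embedded compact 1-manifold is homotopic rel boundary to an
excellent one.
\end{lem}

\begin{proof} This is contained in Theorem 1.1 of \cite{MyExcel}. \end{proof}

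\begin{lem}[Myers]\label{glue}
Let $Y'$ be obtained by splitting a compact, connected, orientable 3-manifold $Y$
along a compact, properly embedded, two-sided surface $S$, and let $S'$ and $S''$
be the two copies of $S$ in $\bd Y'$. Assume that the components of $Y'$ are
excellent, that the components of $S$ have negative Euler characteristic, and that
$S'$, $S''$, and $\bd Y'-\inte(S'\cup S'')$ are incompressible in $Y'$. Then $Y$ is
excellent.
\end{lem}

\begin{proof} See Lemma 2.1 of \cite{MyExcel}. \end{proof}

\begin{lem}[Kawauchi]\label{brunn}
Let $\tau$ be a $k$-tangle in a 3-ball $B$, where $k\geq2$. There is an excellent
$k$-tangle $\tau^*$ in $B$, whose arcs have the same pairs of endpoints as those of
$\tau$, such that each union of fewer than $k$ arcs of $\tau^*$ is carried to the
corresponding union of arcs of $\tau$ by an isotopy of $B$ fixed on $\bd B$.
\end{lem}

\begin{proof} Theorem 1.1 of \cite{Kaw} states that a properly embedded 1-manifold
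in a compact, connected, oriented 3-manifold which meets each boundary sphere in at
least three points has an almost identical imitation with hyperbolic exterior.
Apply it to $(B,\tau)$ to get $(B,\tau^*)$. The exterior of $\tau^*$ is hyperbolic
with totally geodesic boundary, so it is excellent. Since the imitation is almost
identical, for corresponding components $a^*$ and $a$ there is a homeomorphism
$(B,\tau^*-a^*)\to(B,\tau-a)$ which is the identity on $\bd B$. Such a
homeomorphism is isotopic to the identity rel $\bd B$. \end{proof}

%Section 3
\section{End reductions}\label{secer}

Let $W$ be a Whitehead manifold. A compact, connected 3-manifold $J\sbs W$ is
\textit{regular} if it lies in no 3-ball and no component of $W-J$ has compact
closure. An open set $V\supseteq J$ is an \textit{end reduction of $W$ at $J$} if
it satisfies three conditions.
\begin{enumerate}
\item[(E1)] $V$ is the union of a quasi-exhaustion $\{C_n\}_{n\geq0}$ by regular
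3-manifolds such that $C_0=J$ and $\bd C_n$ is incompressible in $W-J$ for $n\geq1$.
\item[(E2)] If $N$ is regular, $J\sbs\inte N$, and $\bd N$ is incompressible in
$W-J$, then an ambient isotopy fixed on $J$ carries $V$ to a set containing $N$.
\item[(E3)] $W-V$ has no compact component.
\end{enumerate}
An end reduction at a knot is one at a regular neighborhood of the knot. An
\textit{isotopy} of an end reduction $V$ is a continuous family of embeddings
$V\to W$ starting with the inclusion. It need not be ambient, but by the covering
isotopy theorem \cite{EK} its restriction to any compact set extends to an ambient
isotopy with compact support. The isotopy class of $V$ is $[V]$.

\begin{thm}[Brin--Thickstun]\label{BT}
There is an end reduction at each regular $J$, and any two are isotopic. The image
of an end reduction under an isotopy is an end reduction.
\end{thm}

\begin{proof} See Theorems 2.1 and 2.3 and Lemma 2.5 of \cite{BT}, or the
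exposition in section 2 of \cite{MyGT}. The last assertion is stated there for
isotopies fixed on $J$. The general case follows by composing with an ambient
isotopy. \end{proof}

\begin{prop}[Myers]\label{facts}
Let $V$ be an end reduction of $W$.
\begin{enumerate}
\item $V$ is a Whitehead manifold.
\item $V$ is isotopic to an end reduction at a knot.
\item If $g$ is a non-trivial covering translation of $W$, then $[g(V)]\neq[V]$.
\end{enumerate}
\end{prop}

\begin{proof} These are Lemma 2.6, Lemma 2.4, and Corollary 4.2 of
\cite{MyEndcov}. \end{proof}

Let $\EW$ be the set of isotopy classes of end reductions of $W$. It is countable,
because $W$ contains only countably many isotopy classes of knots. Write
$[U]\leq[V]$ if $U$ is isotopic to a subset of $V$. By Theorem \ref{BT} this means
that $V$ contains an end reduction representing $[U]$. Homeomorphisms preserve this
preorder.

We recall Myers' definition of $\SW$. Its vertices are the classes of those \rirr\
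end reductions $V$ such that every end reduction contained in $V$ is isotopic to
$V$. Simplices, each labelled by an element of $\EW$, are defined by induction on
dimension, a vertex being its own label. A finite set $\sigma$ of at least two
vertices is a simplex if its non-empty proper subsets are simplices and there is
exactly one class $[T]$ of \rirr\ end reductions with the following property: the
classes of \rirr\ end reductions contained in $T$ are $[T]$ and the labels of the
non-empty proper subsets of $\sigma$. The label of $\sigma$ is then $[T]$.

The same definition makes sense for a partially ordered set $L$. The vertices of
$\SL$ are the minimal elements $v$ of $L$, and $x_{\{v\}}=v$. A finite set $\sigma$
of at least two vertices is a simplex if its non-empty proper subsets are simplices
and there is exactly one element $x_\sigma\in L$ with
\[ \{y\in L: y<x_\sigma\}=\{x_\tau:\ns\neq\tau\subsetneq\sigma\}. \]
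If $\EW$ is isomorphic to $L$ and all the end reductions of $W$ are \rirr, then
$\SW$ is isomorphic to $\SL$.

%Section 4
\section{Equivariant handlebodies and their cores}\label{seccore}

From now on $G$ is an admissible group. It is countable and torsion free. Hence if
it acts freely on a set, then it acts freely on the non-empty finite subsets of that
set.

A \textit{standard ball} in a 3-manifold $X$ with boundary is a 3-ball $B\sbs X$
whose frontier consists of finitely many disjoint properly embedded disks. A
\textit{base} is a 3-manifold $X$ with non-empty boundary, together with a free,
properly discontinuous action of $G$, such that each compact subset of $X$ lies in
$\Inte B$ for some standard ball $B$. By general position this ball can be chosen so
that $\Fr B$ misses a given locally finite family of disjoint disks in $\bd X$. A
base is contractible. If $B\sbs\Inte B'$ are standard balls, then $B'$ is obtained
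from $B$ by attaching a 3-ball along each component of $\Fr B$.

\begin{lem} Every admissible group has a base. \end{lem}

\begin{proof} For the trivial group take a 3-ball. Otherwise take a solid torus for
each infinite cyclic factor and a copy of $\Sigma\times[0,\infty)$ for each factor
$\pi_1(\Sigma)$, where $\Sigma$ is a closed surface. Join these manifolds in a chain
by boundary connected sums, and let $X$ be the universal cover of the result. It
consists of copies of $D^2\times\R$ and $\R^2\times[0,\infty)$, glued in the pattern
of a tree along a locally finite family of disjoint disks.

Given a compact set $K\sbs X$, choose a finite subtree containing all the pieces
which meet $K$. In each piece of the subtree choose a standard ball whose frontier
misses all the gluing disks, and whose topological interior contains both the part of
$K$ in that piece and the disks leading to the other pieces of the subtree. The union
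of these balls is the required standard ball. \end{proof}

Let $I$ be a non-empty set on which $G$ acts freely with finitely many orbits. A
\textit{$G$-handlebody with index set $I$} is an orientable 3-manifold
\[ H=X\cup\bigcup_{i\in I}h_i \]
obtained by attaching 1-handles $h_i$ to a base $X$, together with an extension of
the action for which $g(h_i)=h_{gi}$. We require that both feet of $h_i$ lie in the
interior of a disk $E_i\sbs\bd X$, where the $E_i$ are disjoint and
$g(E_i)=E_{gi}$. Such an $H$ exists for any $X$ and $I$, as one sees by choosing one
disk in $\bd X/G$ for each orbit. The group $G$ may reverse orientation. Let $D_i$ be
the co-core of $h_i$. An \textit{inner isotopy} of $H$ is an ambient isotopy with
compact support in $\inte H$. It is not required to be equivariant.

For a non-empty finite set $Q\sbs I$ let $h_Q=\bigcup_{i\in Q}h_i$. We use the same
convention for other indexed families. Let $B$ be a standard ball such that $\Inte B$
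contains the feet of $h_Q$. Then $B\cup h_Q$ is a compact handlebody of genus $|Q|$.
Deleting an open collar of its boundary leaves a \textit{standard $Q$-core} $C$. A
\textit{$Q$-core} is the image of a standard one under an inner isotopy.

If $B\sbs\Inte B'$, then $(B'\cup h_Q)-\inte C$ is again a collar. Thus we may always
take $B$ as large as we wish, and any two $Q$-cores differ by an inner isotopy. If
$P\sbs Q$, then every $Q$-core contains a $P$-core in its interior. Every compact
subset of $\inte H$ lies in the interior of some core, and so $\inte H$ is
irreducible.

The \textit{support} of a compact set $K\sbs\inte H$ is
\[ \supp_H(K)=\{i\in I:\bd D_i\text{ is not null-homotopic in }H-K\}. \]
It is unchanged by inner isotopies, including topological ones. It is empty if $K$
lies in a 3-ball in $\inte H$.

\begin{lem}\label{core}
Let $C$ be a $Q$-core and $K\sbs\inte C$ a compact set.
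\begin{enumerate}
\item A loop in $C-K$ which is null-homotopic in $H-K$ is null-homotopic in $C-K$.
\item $\supp_H(K)\sbs Q$. Equality holds if $K$ is a polyhedron and $\bd C$ is
incompressible in $C-K$.
\end{enumerate}
\end{lem}

\begin{proof} We may assume that $C$ is standard. The inclusion of $C-K$ in
$(X\cup h_Q)-K$ is a homotopy equivalence, and $H-K$ is obtained from the latter
space by attaching 1-handles. This gives (1). If $i\notin Q$, then $D_i$ misses $K$.
If $i\in Q$, then $\bd D_i$ is homotopic across the collar to an essential curve on
$\bd C$. So (2) follows from (1). \end{proof}

\begin{lem}\label{engulf}
Let $C$ be a $Q$-core. Let $J$ and $N$ be compact, connected 3-manifolds in $\inte H$
with $J\sbs\inte C\cap\inte N$. Suppose that $J$ lies in no 3-ball and that $\bd N$
is incompressible in $H-J$. Then an inner isotopy fixed on $J$ moves $N$ into
$\inte C$.
\end{lem}

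\begin{proof} We may assume that $C$ is standard, so that it misses the $D_j$ with
$j\notin Q$. Since $J$ is connected and lies in no ball, $\inte H-J$ is irreducible.
The usual innermost disk argument therefore moves $\bd N$ off these $D_j$ by an inner
isotopy fixed on $J$. As each $D_j$ meets $\bd H$, they now miss $N$. Push $N$ out of
the finitely many $h_j$, $j\notin Q$, which it meets. Then
$N\sbs\inte(B\cup h_Q)$ for a large standard ball $B$, and we push $N$ across the
collar into $\inte C$. \end{proof}

\begin{lem}\label{knot}
Let $\ka$ be a knot in $\inte H$. After an inner isotopy each $D_i-\ka$ is
$\pi_1$-injective in $H-\ka$, and $\ka$ meets $D_i$ if and only if
$i\in\supp_H(\ka)$. If $\ka$ lies in no 3-ball, then $\supp_H(\ka)\neq\ns$ and $\ka$
lies in the interior of a $\supp_H(\ka)$-core.
\end{lem}

\begin{proof} Isotop $\ka$ to meet $D=\bigcup D_i$ transversely in as few points as
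possible. If some $D_i-\ka$ is not $\pi_1$-injective, then there is a disk $\De$ in
$\inte H-\ka$ such that $\De\cap D=\bd\De$ and $\bd\De$ bounds a disk $\De'\sbs D$
which meets $\ka$. The sphere $\De\cup\De'$ bounds a ball in $\inte H$. Its interior
misses $D$, since each component of $D-\De'$ meets $\bd H$. Pushing the contents of
this ball through $\De'$ reduces $|\ka\cap D|$, a contradiction.

Now $\bd D_i$ is essential in $D_i-\ka$ exactly when $\ka$ meets $D_i$. This proves
the first assertion. For the second, push $\ka$ out of the handles whose co-cores it
misses. \end{proof}

%Section 5
\section{Disk busting knots in handlebodies}\label{secbust}

A knot whose support is $Q$ need not be disk busting in a $Q$-core. In this section
we embed $H$ in a larger $G$-handlebody in which it becomes so. The embedding is a
Whitehead doubling of each handle, with the clasp replaced by an excellent tangle. It
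plays the role of Proposition 5.3 of \cite{MyComplex}, but it puts no condition on
the way in which different handles are embedded relative to one another.

We begin with a model. Let $E$ be a disk, identified with
$E\times\{0\}\sbs E\times[0,1]$. Choose two vertical arcs $p^0$ and $p^1$ in
$(\inte E)\times[0,1]$ and disjoint disks $m^0$ and $m^1$ in $(\inte E)\times\{1\}$
centered at their upper endpoints. Let $U=D^2\times[0,1]$, with core
$q=\{0\}\times[0,1]$. Glue $U$ to $E\times[0,1]$ by identifying a rectangle
$\Theta=(\text{an arc of }\bd D^2)\times[0,1]$ with a band in $(\inte E)\times\{1\}$
running from $m^0$ to $m^1$. The result is a 3-ball $Z$ whose boundary contains the
disjoint disks
\[ F^\ep=m^\ep\cup(D^2\times\{\ep\}),\qquad \ep=0,1. \]
Attach a 1-handle $A$ to $Z$ along $F^0$ and $F^1$ to obtain a solid torus $T$. By
Lemma \ref{brunn} there is an excellent 2-tangle $t^0\cup t^1$ in $A$ with
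$\bd t^\ep=(p^\ep\cup q)\cap F^\ep$. Let
\[ a=p^0\cup t^0\cup q\cup t^1\cup p^1. \]
This is an arc in $T$ with its endpoints in $E$. Since each $t^\ep$ is homotopic rel
endpoints into $F^\ep$, the arc $a$ is homotopic rel endpoints into $E$.

Let $B$ be a 3-ball and $E_1,\ldots,E_k$ disjoint disks in $\bd B$, where $k\geq1$.
Attach a copy $T_i$ of $T$ along each $E_i$, and give the subscript $i$ to the copies
of the objects above. Set
\[ \whC=B\cup T_1\cup\cdots\cup T_k,\qquad C=B\cup N(a_1)\cup\cdots\cup N(a_k). \]
Then $C$ is a handlebody with handles $N(a_i)$. We regard it as a $G$-handlebody for
the trivial group.

\begin{lem}\label{bust}
If $\ka$ is a knot in $\inte C$ with $\supp_C(\ka)=\{1,\ldots,k\}$, then $\ka$ is
disk busting in $\whC$.
\end{lem}

\begin{proof} Apply Lemma \ref{knot} and then stretch a thin neighborhood of each
co-core over its handle. After this isotopy $\ka\cap N(a_i)$ consists of $n_i\geq1$
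parallel copies of $a_i$, and the complement of $\ka$ in each foot of $N(a_i)$ is
$\pi_1$-injective in $B-\ka$. Let $F$ be the union of the disks $F_i^\ep$. It splits
$\whC$ into the $A_i$ and the 3-ball $B^*=B\cup Z_1\cup\cdots\cup Z_k$.

\textit{Step 1. Each $F_i^\ep-\ka$ is $\pi_1$-injective in $B^*-\ka$.}
The rectangles $\Theta_j$ miss $\ka$. They split $B^*$ into the $U_j$ and
$B'=B\cup\bigcup_j(E_j\times[0,1])$. So $\pi_1(B^*-\ka)$ is the free product of
$\pi_1(B'-\ka)$ and the $\pi_1(U_j-\ka)$. Likewise $\pi_1(F_i^\ep-\ka)$ is the free
product of $\pi_1(m_i^\ep-\ka)$ and $\pi_1((D^2\times\{\ep\})-\ka)$. The first of
these factors injects into $\pi_1(B'-\ka)\cong\pi_1(B-\ka)$, because $\ka$ is
vertical in each $E_j\times[0,1]$. The second maps isomorphically onto
$\pi_1(U_i-\ka)$. The claim follows.

\textit{Step 2. $\bd A_i-\ka$ is incompressible in $A_i-\ka$.}
Let $S$ be the union of the two annuli $\Fr N(t_i^\ep)$. It splits $A_i$ into the
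\birr\ exterior $Y$ of the tangle and two tubes, in each of which $\ka$ is a
non-empty product. The annuli are $\pi_1$-injective on both sides. Suppose there is a
compressing disk, and choose one, $\De$, meeting $S$ in as few components as
possible. Then $\De\cap S$ contains no circles.

Suppose $\alpha$ is an arc of $\De\cap S$ which is outermost on $\De$, cutting off a
disk $\De_0$. If $\De_0$ lies in a tube, then the rest of $\bd\De_0$ lies in one end
of the tube. If $\De_0\sbs Y$, then $\bd\De_0$ bounds a disk in $\bd Y$, and so it
meets the core of each annulus an even number of times. In both cases $\alpha$ has
its endpoints on one component of $\bd S$. Thus some arc of $\De\cap S$ cuts off a
disk from $S$ whose interior misses $\De$. Surgery on $\De$ along this disk gives two
disks with fewer intersections, at least one of which is a compressing disk. This is
a contradiction, so $\De$ misses $S$.

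Clearly $\De$ does not lie in a tube. If $\De\sbs Y$, then $\bd\De$ bounds a disk in
$\bd Y$. This disk contains neither annulus, so it lies in $\bd A_i-\ka$, which is
again a contradiction. This proves Step 2. Since $\ka$ meets both $F_i^0$ and
$F_i^1$, the curves $\bd F_i^\ep$ are essential in $\bd A_i-\ka$. Hence
$F_i^\ep-\ka$ is $\pi_1$-injective in $A_i-\ka$.

\textit{Step 3.} Suppose $\De$ is a compressing disk for $\bd\whC$ in $\whC-\ka$.
Choose it so that $\De\cap F$ has as few arcs as possible and, subject to this, as
few circles as possible. Since $F-\ka$ is $\pi_1$-injective on both sides, there are
no circles.

Suppose there is an arc. Then for some $i$ there is a disk component $\De_0$ of
$\De\cap A_i$ whose boundary crosses $\bd F$. By Step 2, $\bd\De_0$ bounds a disk in
$\bd A_i-\ka$. An outermost arc of $\bd F$ in this disk cuts off a bigon which lies
either in $F-\ka$ or in $\bd\whC$. Passing to a smaller bigon if necessary, we obtain
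one whose interior misses $\De$, with one side in $\De$ and the other in $\bd F$. If
it lies in $F$, then surgery on $\De$ along it yields a compressing disk with fewer
arcs. If it lies in $\bd\whC$, then sliding $\bd\De$ across it reduces the number of
arcs. We conclude that $\De$ misses $F$.

If $\De\sbs A_i$, then $\bd\De$ is parallel to $\bd F_i^0$, contrary to Step 2. So
$\De$ splits $B^*$ into two 3-balls. The knot $\ka$ contains an arc parallel to
$q_i$, which joins $F_i^0$ to $F_i^1$ in $B^*-\De$. Thus both feet of each $A_i$ lie
in the same ball, and $\De$ separates $\whC$. Since $\ka$ is connected and meets
every $A_i$, all the $A_i$ are on one side of $\De$. The other side is a ball which
meets $\bd\whC$ in a disk bounded by $\bd\De$. Thus $\De$ is not a compressing disk.
\end{proof}

\begin{lem}\label{layer}
Let $C_0$ be obtained from $C$ by deleting an open collar of $\bd C$. Then
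$Y=\whC-\inte C_0$ is irreducible and \birr.
\end{lem}

\begin{proof} Choose a knot in $\inte C_0$ which crosses each co-core of $C$ exactly
once. Since $H_2(C)=0$, its support is $\{1,\ldots,k\}$. By Lemma \ref{bust},
$\bd\whC$ is incompressible in $Y$. It follows that $C_0$ lies in no 3-ball in
$\whC$, and hence that $Y$ is irreducible.

It remains to consider $\bd C_0$. If $k=1$, then a compression of this torus in $Y$
would give a sphere bounding a ball which contains $C_0$. So there is none.

Let $k\geq2$. Let $Y_i$ be the exterior of $a_i$ in $T_i$. It meets $C$ in a
once-punctured torus $\Sigma_i$ with boundary $\bd E_i$. We claim that $\Sigma_i$ is
incompressible in $Y_i$. The case $k=1$, applied to $B\cup T_i$, rules out a
compressing disk with non-separating boundary. A compressing disk with boundary
$\bd E_i$ would cut off from $B\cup T_i$ a ball containing $B\cup N(a_i)$, and this
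is also ruled out by the case $k=1$. Since $k\geq2$, each $\Sigma_i$ is
$\pi_1$-injective in $\bd C$. Now $Y$ is obtained by gluing the $Y_i$ to the collar
$C-\inte C_0$ along the $\Sigma_i$. So the collar is $\pi_1$-injective in $Y$.
\end{proof}

\begin{prop}\label{first}
Each $G$-handlebody $H$ embeds equivariantly in a $G$-handlebody $H'$ with the same
index set in such a way that $\pi_1(H)\to\pi_1(H')$ is trivial and each $Q$-core $C$
of $H$ lies in the interior of a $Q$-core $C'$ of $H'$ with the following properties.
\begin{enumerate}
\item $C'-\inte C$ is irreducible and \birr.
\item Every knot $\ka\sbs\inte C$ with $\supp_H(\ka)=Q$ is disk busting in $C'$.
\end{enumerate}
\end{prop}

\begin{proof} Equivariantly attach a copy $T_i$ of $T$ to $X$ along each $E_i$, so
that the feet of $N(a_i)$ are the feet of $h_i$, and identify $h_i$ with $N(a_i)$.
The manifold $H'=X\cup\bigcup T_i$ is a $G$-handlebody with base
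$X'=X\cup\bigcup Z_i$ and handles $A_i$. The inclusion is trivial on $\pi_1$ because
$a_i$ is homotopic into $E_i$.

Inner isotopies of $H$ extend to inner isotopies of $H'$, so it is enough to treat a
standard core $C$. We may assume that it is defined by a standard ball $B$ which
contains $E_Q$ and whose frontier misses every $E_j$. Then $B\cup Z_Q$ is a standard
ball in $X'$. Let $C'$ be obtained from $B\cup T_Q$ by deleting a thin open collar,
and apply Lemmas \ref{bust} and \ref{layer}. \end{proof}

%Section 6
\section{Some excellent systems of arcs}\label{secarcs}

The second embedding is the one which carries the combinatorial information.

\begin{prop}\label{second}
Let $H$ be a $G$-handlebody with index set $I$, and let $I^+$ be a non-empty free
$G$-set with finitely many orbits. Let $\varphi$ be an equivariant,
inclusion-preserving map from the non-empty finite subsets of $I$ to the non-empty
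finite subsets of $I^+$. Let $\AAA$ be a $G$-invariant family of non-empty finite
subsets of $I$ which has finitely many orbits and contains all non-empty subsets of
its members.

Then $H$ embeds equivariantly in the interior of a $G$-handlebody $H^+$ with index
set $I^+$ in such a way that every $Q$-core $C$ of $H$ lies in the interior of a
$\varphi(Q)$-core $C^+$ of $H^+$. If $Q\in\AAA$, then $C^+$ can be chosen so that
$C^+-\inte C$ is excellent.
\end{prop}

We first set up some notation. Let $X$ be the base of $H$ and let $\Om=\bd X$. Form
the base $X^+=X\cup(\Om\times[0,1])$, where $\Om=\Om\times\{0\}$. Attach handles
$h^+_j$, $j\in I^+$, along $\Om\times\{1\}$ to obtain a $G$-handlebody $H^+$. For a
non-empty finite set $R\sbs I^+$ put
\[ O=(\Om\times[0,1])\cup\bigcup_{j\in I^+}h_j^+,\qquad
   O^R=(\Om\times[0,1])\cup h_R^+. \]
If $B$ is a standard ball in $X$, let $\Om_B=B\cap\Om$. This surface is a sphere with
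holes, and $B^+=B\cup(\Om_B\times[0,1])$ is a standard ball in $X^+$.

Let $\Ga$ be a finite graph properly embedded in $O^R$, with its boundary points in
$\Om\times\{0\}$. Say that $B$ is \textit{large} if $(\inte\Om_B)\times[0,1]$ contains
the feet of $h_R^+$ and the part of $\Ga$ in $\Om\times[0,1]$. In that case $\Ga$ lies
in the compact manifold
\[ M(B,R)=(\bd B\times[0,1])\cup h_R^+, \]
which is obtained from $(\Om_B\times[0,1])\cup h_R^+$ by attaching the 2-handles
$\Fr B\times[0,1]$. Let $Y(\Ga,R)$ be the exterior of $\Ga$ in $M(B,R)$. If
$B\sbs\Inte B'$, then the identity map of $\Om_B$ extends to a homeomorphism
$\bd B\to\bd B'$. Hence the homeomorphism type of $Y(\Ga,R)$ does not depend on the
large ball $B$, and $Y(g\Ga,gR)\cong Y(\Ga,R)$ for $g\in G$.

Suppose $\Ga$ is a union of disjoint arcs and $C$ is obtained from $B\cup N(\Ga)$ by
deleting an open collar. The union of $\Om_B\times[0,1]$ with a collar of $\bd B$ in
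$B$ is a copy of $\bd B\times[0,1]$. Therefore
\begin{equation}\label{eq}
(B^+\cup h_R^+)-\inte C\;\cong\;Y(\Ga,R).
\end{equation}

Equivariantly choose properly embedded arcs $a_i\sbs E_i\times[0,1)$, $i\in I$, such
that $a_i$ joins the centers of the two feet of $h_i$. (These are not the arcs of the
previous section.)

\begin{lem}\label{arcs}
There are pairwise disjoint arcs $e_P$, $P\in\AAA$, with $g(e_P)=e_{gP}$, which have
the following properties.
\begin{enumerate}
\item $e_P\sbs\inte O^{\varphi(P)}$.
\item $e_P$ meets $a_i$ in exactly two points if $i\in P$ and misses $a_i$ otherwise.
\item If $\Ga_P$ is the union of $a_P$ and all the $e_{P'}$ with
$\ns\neq P'\sbs P$, then $Y(\Ga_P,\varphi(P))$ is excellent.
\end{enumerate}
\end{lem}

\begin{proof} We treat the finitely many orbits of $\AAA$ one at a time, in order of
non-decreasing cardinality. Let $P$ represent the next orbit, and let
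$R=\varphi(P)$. Let $\Ga$ be the union of $a_P$ and the $e_{P'}$ with
$\ns\neq P'\subsetneq P$. These have already been chosen, and $\Ga\sbs O^R$ because
$\varphi$ preserves inclusions. Fix a large ball $B$. The manifold $Y(\Ga,R)$ is
connected, and both its boundary components have positive genus.

Choose two interior points on each $a_i$ with $i\in P$. We require that these points
$y_1,\ldots,y_{2|P|}$ lie in different $G$-orbits and on none of the arcs $e_{P'}$
already constructed. Construct an arc $e_P$ from $y_1$ to $y_{2|P|}$ which passes
through the other $y_r$ in order, meets $N(\Ga)$ in one short arc at each $y_r$, and
meets $Y(\Ga,R)$ in $2|P|-1$ properly embedded arcs. By Lemma \ref{excel} we may take
the union of the latter arcs to be excellent in $Y(\Ga,R)$. This gives (3).

The 2-handles $\Fr B\times[0,1]$ are regular neighborhoods of properly embedded arcs
in $Y(\Ga,R)$. So an isotopy in $Y(\Ga,R)$ moves $e_P$ off them, and this gives (1).

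The arcs $a_i$ and the arcs $e_{P'}$ already constructed project to a finite graph in
the 3-manifold $O/G$. By general position a small isotopy of $e_P$, fixed near $\Ga$,
makes its projection an embedded arc which meets this graph only at the images of the
$y_r$. This does not affect (1) or (3). Since $P$ has trivial stabilizer we may now
set $e_{gP}=g(e_P)$. Then (2) holds and the arcs are disjoint. \end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
Equivariantly choose disjoint regular neighborhoods $N_P\sbs\inte O^{\varphi(P)}$ of
the $e_P$. Each $N_P$ is a 3-ball which meets $\bigcup a_i$ in a $2|P|$-tangle
$\tau_P$, having two arcs in each $a_i$ with $i\in P$. Equivariantly replace each
$\tau_P$ by a tangle $\tau_P^*$ as in Lemma \ref{brunn}. Since $G$ acts freely on $I$
and $\AAA$ has finitely many orbits, each $i$ belongs to only finitely many members
of $\AAA$. So $a_i$ is changed into an arc $b_i$ with the same endpoints, and the
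$b_i$ are disjoint. Embed $H$ in $\inte H^+$ by the identity on $X$ and an
equivariant identification of $h_i$ with a regular neighborhood $N(b_i)$ in $O$.

Let $Q\sbs I$ be finite and non-empty, and let $R=\varphi(Q)$. Let $\Lambda$ be the
union of arcs obtained from $a_Q$ by making the replacement only in those $N_P$ for
which $P\sbs Q$. Then $\Lambda\sbs O^R$. The systems $b_Q$ and $\Lambda$ differ only
in the finitely many balls $N_P$ for which $P$ meets $Q$ but is not contained in $Q$.
In such a ball $b_Q\cap N_P$ omits at least two arcs of $\tau_P^*$, so it is isotopic
rel $\bd N_P$ to $a_Q\cap N_P=\Lambda\cap N_P$. Hence an inner isotopy of $H^+$, fixed
on $X$, carries $b_Q$ to $\Lambda$. By uniqueness of regular neighborhoods we may
assume that it carries $h_Q$ to a thin neighborhood $N(\Lambda)$.

As before it is enough to treat a standard $Q$-core $C$, and we may assume that its
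ball $B$ is large for $\Lambda$ and $R$. The isotopy carries $C$ into
$\inte(B^+\cup h_R^+)$, and hence into the interior of a standard $R$-core. Let $C^+$
be the preimage of this core. By (\ref{eq}) we have
$C^+-\inte C\cong Y(\Lambda,R)$.

Now suppose $Q\in\AAA$. Split $Y(\Lambda,R)$ along its intersections with the spheres
$\bd N_P$, $\ns\neq P\sbs Q$. Each of these surfaces is a sphere with $4|P|$ holes,
and so has negative Euler characteristic. The pieces are the exteriors of the
$\tau_P^*$ and a copy of $Y(\Ga_Q,R)$, all of which are excellent. The boundary curves
of the splitting surfaces cut the boundaries of the pieces into subsurfaces none of
which is a disk. Since the pieces are \birr, all these subsurfaces are incompressible.
By Lemma \ref{glue}, $Y(\Lambda,R)$ is excellent. \end{proof}

%Section 7
\section{The construction of $W$}\label{seccon}

A \textit{join semilattice} is a partially ordered set in which every non-empty
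finite subset $Q$ has a least upper bound $\bigvee Q$. Let $L$ be a non-empty
countable join semilattice, and let $\dn x=\{y\in L:y\leq x\}$. Suppose $G$ acts on
$L$ by automorphisms and that
\begin{itemize}
\item[($*$)] the action is free, and each $\dn x$ meets each orbit in a finite set.
\end{itemize}
This is no restriction on $L$ when $G$ is trivial.

Write $L$ as the union of non-empty sets $I_0\sbs I_1\sbs\cdots$, each consisting of
finitely many orbits. By ($*$) the sets
\[ Q_n(x)=\dn x\cap I_n \]
are finite. For a non-empty finite set $Q\sbs I_n$ let
$\varphi_n(Q)=Q_{n+1}(\bigvee Q)$. This set contains $Q$. Let $\AAA_n$ be the family
of non-empty subsets of $I_n$ which have an upper bound in $I_n$. These are the
non-empty subsets of the $Q_n(y)$ with $y\in I_n$, so they are finite and fall into
finitely many orbits. Thus $\varphi_n$ and $\AAA_n$ satisfy the hypotheses of
Proposition \ref{second}.

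Let $H_0$ be any $G$-handlebody with index set $I_0$. Given $H_n$ with index set
$I_n$, embed it in $H_n'$ by Proposition \ref{first}. Then embed $H_n'$ in the
interior of a $G$-handlebody $H_{n+1}$ with index set $I_{n+1}$ by Proposition
\ref{second}, using $\varphi_n$ and $\AAA_n$. Let $W$ be the direct limit of the
$H_n$. We write $\supp_n$ for $\supp_{H_n}$. Inner isotopies of $H_n$ are extended to
$W$ by the identity.

Every compact subset of $W$ lies in some $\inte H_n$. Hence $W$ is an irreducible
open 3-manifold on which $G$ acts freely and properly discontinuously. Each $H_n$ has
the homotopy type of a graph, and its inclusion in $H_{n+1}$ is trivial on $\pi_1$.
So $W$ is contractible.

\begin{lem}\label{step}
Let $C$ be a $Q$-core of $H_n$ and let $x=\bigvee Q$. Then $C$ lies in the interior of
a $Q_{n+1}(x)$-core $C^+$ of $H_{n+1}$. If $Q\in\AAA_n$, then $C^+$ can be chosen so
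that $C^+-\inte C$ is good and every knot $\ka\sbs\inte C$ with $\supp_n(\ka)=Q$ is
disk busting in $C^+$.
\end{lem}

\begin{proof} Propositions \ref{first} and \ref{second} give cores
$C\sbs\inte C'$ and $C'\sbs\inte C^+$. Suppose $Q\in\AAA_n$. Then $C'-\inte C$ is
irreducible and \birr, and $C^+-\inte C'$ is excellent. So their union is irreducible
and \birr, and a knot which is disk busting in $C'$ is disk busting in $C^+$.

Suppose an incompressible annulus joins $\bd C$ to $\bd C^+$. After an isotopy it
meets $\bd C'$ only in curves which are essential in the annulus. The subannulus
adjacent to $\bd C^+$ is then incompressible and joins the two boundary components of
the excellent manifold $C^+-\inte C'$. This is impossible. \end{proof}

For $x\in L$ define an \textit{$x$-sequence} to be a sequence $\{C_n\}_{n\geq k}$ in
which $C_n$ is a $Q_n(x)$-core of $H_n$, $C_n\sbs\inte C_{n+1}$, and each
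$C_{n+1}-\inte C_n$ is good.

\begin{lem}\label{seq}
\begin{enumerate}
\item Let $Q\in\AAA_n$, let $x=\bigvee Q$, and let $C$ be a $Q$-core of $H_n$. Then the
core $C^+$ of Lemma \ref{step} is the first term of an $x$-sequence. If $x\in I_n$,
then every $Q_n(x)$-core of $H_n$ is the first term of an $x$-sequence.
\item Every compact set $K\sbs W$ lies in the interior of a $Q$-core of $H_n$ for some
$n$ and some $Q\in\AAA_n$.
\end{enumerate}
\end{lem}

\begin{proof} (1) For $m>n$ we have $Q\sbs Q_m(x)\sbs\dn x$. So
$\bigvee Q_m(x)=x$, and an upper bound for $Q$ in $I_n$ is an upper bound for
$Q_m(x)$. Thus $Q_m(x)\in\AAA_m$, and we can apply Lemma \ref{step} repeatedly. For
the second assertion take $Q=Q_n(x)$.

(2) $K$ lies in the interior of a $P$-core of some $H_k$. Let $y=\bigvee P$. By the
first assertion of Lemma \ref{step} and induction, $K$ lies in the interior of a
$Q_n(y)$-core of $H_n$ for every $n>k$. Choose $n$ so that $y\in I_n$. \end{proof}

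%Section 8
\section{Some properties of $W$}\label{secprop}

\begin{lem}\label{props}
Let $\{C_n\}_{n\geq k}$ be an $x$-sequence with union $V$, and let $m>n\geq k$.
\begin{enumerate}
\item $\bd C_n$ is incompressible in $W-\inte C_n$, and $\bd C_m$ is incompressible
in $W-C_n$.
\item $\supp_m(C_n)=Q_m(x)$.
\item $\{C_n\}$ is a quasi-exhaustion by regular 3-manifolds, and $W-V$ has no compact
component.
\end{enumerate}
\end{lem}

\begin{proof} Since the layers are \birr, both boundary components of $C_m-\inte C_n$
are incompressible in that manifold. So (2) follows from Lemma \ref{core}(2).

A loop on $\bd C_n$ which is null-homotopic in $W-\inte C_n$ is null-homotopic in
$H_l-\inte C_n$ for some $l>n$. By Lemma \ref{core}(1) it is null-homotopic in
$C_l-\inte C_n$, and hence in $\bd C_n$. This proves the first assertion of (1). The
second follows, since $\bd C_m$ is now incompressible on both sides.

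A 3-ball containing $C_n$ would lie in $\inte H_m$ for large $m$, and then
$\supp_m(C_n)$ would be empty. So by (2) there is no such ball. Since $\bd C_n$ is
connected, $W-\inte C_n$ is connected and non-compact. Thus the $C_n$ are regular and
form a quasi-exhaustion. In the one point compactification of $W$ the sets
$(W-\inte C_n)\cup\{\infty\}$ are nested continua, so their intersection
$(W-V)\cup\{\infty\}$ is connected. A compact component of the locally compact space
$W-V$ would lie in a compact, relatively open subset of $W-V$, and this subset would
disconnect $(W-V)\cup\{\infty\}$. \end{proof}

\begin{prop}\label{rirr}
$W$ is an \rirr\ Whitehead manifold.
\end{prop}

\begin{proof} The terms of an $x$-sequence lie in no 3-ball, so $W$ is not
homeomorphic to $\R^3$. By Lemma \ref{seq} every compact subset of $W$ lies in the
first term of an $x$-sequence for some $x$. Now apply Lemmas \ref{props} and
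\ref{planes}. \end{proof}

%Section 9
\section{The complex of end reductions of $W$}\label{seccomplex}

\begin{thm}\label{iser}
Let $\{C_n\}$ be an $x$-sequence with union $V$. Suppose $J$ is regular,
$J\sbs\inte C_k$, and $\bd C_k$ is incompressible in $C_k-J$. Then $V$ is an end
reduction of $W$ at $J$. In particular $V$ is an end reduction at each $C_n$. It is
\rirr, and its isotopy class depends only on $x$.
\end{thm}

\begin{proof} By the hypothesis and Lemma \ref{props}, the sequence
$J,C_k,C_{k+1},\ldots$ satisfies (E1), and (E3) holds. Let $N$ be as in (E2). Choose
$m\geq k$ with $N\sbs\inte H_m$. By Lemma \ref{engulf} an inner isotopy of $H_m$ fixed
on $J$ moves $N$ into $C_m$. Its inverse carries $V$ to a set containing $N$. So $V$
is an end reduction at $J$. This applies to $J=C_n$ with $k=n+1$.

By Proposition \ref{facts}(1), $V$ is a Whitehead manifold. Lemma \ref{planes},
applied to the tails of $\{C_n\}$, shows that it is \rirr.

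Let $\{C_n'\}$ be another $x$-sequence, with union $V'$. For large $n$ both $C_n$ and
$C'_n$ are $Q_n(x)$-cores of $H_n$, so an inner isotopy carries one to the other. It
carries $V$ to an end reduction at $C_n'$, and this is isotopic to $V'$ by Theorem
\ref{BT}. \end{proof}

For each $x\in L$ choose an $x$-sequence, and denote its union by $V^x$.

\begin{thm}\label{all}
Every end reduction of $W$ is isotopic to some $V^x$.
\end{thm}

\begin{proof} By Proposition \ref{facts}(2) we need only consider an end reduction at
a knot $\ka$ which lies in no 3-ball. By Lemmas \ref{seq}(2) and \ref{core}(2) there
is an $n$ such that $\ka\sbs\inte H_n$ and $Q=\supp_n(\ka)$ is contained in a member
of $\AAA_n$. By Lemma \ref{knot}, $Q$ is non-empty and $\ka$ lies in the interior of a
$Q$-core of $H_n$. Thus $Q\in\AAA_n$. Let $x=\bigvee Q$. By Lemmas \ref{step} and
\ref{seq}(1), $\ka$ is disk busting in the first term of an $x$-sequence. By Theorem
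\ref{iser} the union of this sequence is an end reduction at $\ka$ and is isotopic to
$V^x$. The uniqueness in Theorem \ref{BT} completes the proof. \end{proof}

\begin{thm}\label{order}
$[V^x]\leq[V^y]$ if and only if $x\leq y$.
\end{thm}

\begin{proof} Let $\{C_n^x\}$ and $\{C_n^y\}$ be the chosen sequences.

Suppose $V^x$ is isotopic to a subset of $V^y$. Fix a term $C^x_n$. There is an
ambient isotopy with compact support which carries it to a subset $K$ of $V^y$. Choose
$m>n$ so large that $x\in I_m$, $K\sbs\inte C_m^y$, and the isotopy is supported in
$\inte H_m$. By Lemmas \ref{props}(2) and \ref{core}(2),
\[ x\in Q_m(x)=\supp_m(C_n^x)=\supp_m(K)\sbs Q_m(y). \]
Thus $x\leq y$.

Suppose $x\leq y$. We construct an $x$-sequence $\{C_n\}_{n\geq k}$ with
$C_n\sbs\inte C_n^y$. Choose $k$ so that $x\in I_k$ and $C_k^y$ is defined. Since
$Q_k(x)\sbs Q_k(y)$, there is a $Q_k(x)$-core $C_k$ in $\inte C_k^y$. Suppose $C_n$
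has been chosen. By Lemma \ref{seq}(1) it is the first term of an $x$-sequence. Let
$N$ be the second term. By Lemma \ref{props}, $C_n$ lies in no 3-ball and $\bd N$ is
incompressible in $W-C_n$. So by Lemma \ref{engulf} an inner isotopy of $H_{n+1}$
fixed on $C_n$ moves $N$ into $\inte C_{n+1}^y$. Let $C_{n+1}$ be the image of $N$. It
is a $Q_{n+1}(x)$-core, and $C_{n+1}-\inte C_n$ is good. The union of the $C_n$ is an
end reduction in the class $[V^x]$, and it lies in $V^y$. \end{proof}

\begin{thm}\label{lattice}
Let $L$ be a non-empty countable join semilattice, and let an admissible group $G$ act
on $L$ so that $(*)$ holds. Then there is an \rirr\ Whitehead manifold $W$ on which
$G$ acts by covering translations and for which there is an equivariant order
isomorphism $L\to\EW$. Every end reduction of $W$ is \rirr, and the one corresponding
to $x$ has genus at most $|\dn x|$. The complex $\SW$ is equivariantly isomorphic to
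$\SL$.
\end{thm}

\begin{proof} Take the manifold $W$ of section \ref{seccon} and use Proposition
\ref{rirr}. By Theorems \ref{iser}, \ref{all}, and \ref{order}, the map
$x\mapsto[V^x]$ is an order isomorphism and all end reductions are \rirr. It is
equivariant because $g\in G$ carries $x$-sequences to $gx$-sequences. The terms of an
$x$-sequence have genus $|Q_n(x)|\leq|\dn x|$. The last assertion follows from the
remark at the end of section \ref{secer}. \end{proof}

It remains to realize a given complex as $\SL$.

\begin{thm}\label{complex}
Let $\KK$ be a non-empty countable simplicial complex. Let an admissible group $G$ act
simplicially on $\KK$, freely on the vertices. Then there is an \rirr\ Whitehead
manifold $W$ on which $G$ acts by covering translations and for which $\SW$ is
equivariantly isomorphic to $\KK$. All the end reductions of $W$ are \rirr\ and have
finite genus.
\end{thm}

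\begin{proof} Regard simplices as finite sets of vertices. Let $\NN$ be the family of
non-empty finite sets of vertices which are not simplices. Each $\mu\in\NN$ has at
least two elements. Since $G$ acts freely on $\NN$, we can choose vertices
$v(\mu)\in\mu$ equivariantly. Let $\ZZ$ consist of the vertices of $\KK$ together with
a new element $z_\mu$ for each $\mu\in\NN$. Then $G$ acts freely on $\ZZ$. Call a set
$x\sbs\ZZ$ \textit{closed} if for all $\mu\in\NN$
\begin{enumerate}
\item[(a)] $z_\mu\in x$ implies $v(\mu)\in x$, and
\item[(b)] $\mu\sbs x$ implies $z_\mu\in x$.
\end{enumerate}
Intersections of closed sets are closed. Every finite set lies in a finite closed set,
which is obtained by adding first the vertices required by (a) and then the elements
required by (b). Hence the non-empty finite closed sets form a countable join
semilattice $L$ under inclusion. The group $G$ acts freely on $L$, and each $\dn x$ is
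finite, so ($*$) holds. By Theorem \ref{lattice} it suffices to show that $\SL=\KK$.

Every element of $L$ contains a vertex, and each single vertex is closed. So the
vertices of $\SL$ are those of $\KK$. We show by induction on $|\sigma|$ that a finite
set $\sigma$ of vertices is a simplex of $\SL$ if and only if it is a simplex of $\KK$,
and that in this case $x_\sigma=\sigma$. We may assume that $|\sigma|\geq2$ and that
all the non-empty proper subsets of $\sigma$ are simplices of both complexes. We must
then find all $x\in L$ such that the elements strictly below $x$ are exactly these
subsets. Any such $x$ contains $\sigma$.

If $\sigma$ is a simplex of $\KK$, then $\sigma$ is closed, and $x=\sigma$ is the only
solution. If $\sigma\in\NN$, then $x$ contains $z_\sigma$. It therefore properly
contains the closed set $\{v(\sigma),z_\sigma\}$, which is not a subset of $\sigma$. So
there is no solution. \end{proof}

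The empty complex also occurs. Apply Theorem \ref{lattice} to the negative integers
with their usual order and the trivial group. The resulting $W$ has no minimal end
reduction. Since $\EW$ is always countable, we have the following.

\begin{cor} A simplicial complex is isomorphic to $\SW$ for some Whitehead manifold $W$
if and only if it is countable. In that case $W$ can be chosen to be \rirr. \qed
\end{cor}

\begin{cor}\label{sharp}
An action of a finitely generated group $G$ on a non-empty countable simplicial complex
is isomorphic to the action on $\SW$ of a group of covering translations of an \rirr\
Whitehead manifold $W$ if and only if $G$ is admissible and acts freely on the vertices.
\end{cor}

\begin{proof} Sufficiency is Theorem \ref{complex}. Suppose $G$ acts on such a $W$ by
covering translations. It acts freely on the vertices of $\SW$ by Proposition
\ref{facts}(3). The manifold $W/G$ is $\mathbf{P}^2$-irreducible, because $W$ is
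irreducible and $G$ is torsion free. It is open, because by geometrization \cite{MT}
every closed aspherical 3-manifold is covered by $\R^3$. Theorem 1 of \cite{MyPlanes}
states that if the fundamental group of a connected, $\mathbf{P}^2$-irreducible, open
3-manifold is finitely generated and its universal cover is \rirr\ and not
homeomorphic to $\R^3$, then this group is admissible. \end{proof}

%Section 10
\section{Uncountably many $W$}\label{secmany}

\begin{thm}\label{many}
For each $\KK$ and $G$ as in Theorem \ref{complex} there are $2^{\aleph_0}$ pairwise
non-homeomorphic $W$ with all the properties stated in that theorem.
\end{thm}

\begin{proof} Let $S$ be any set of integers greater than 2. We modify the semilattice
in the proof of Theorem \ref{complex}. Add to $\ZZ$ new elements $w_{v,n,r}$, where $v$
is a vertex, $n\in S$, and $2\leq r\leq n$. Set $w_{v,n,1}=v$, and let $G$ act through
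the first subscript. Add to the definition of a closed set the condition
\begin{enumerate}
\item[(c)] $w_{v,n,r}\in x$ implies $w_{v,n,r-1}\in x$ for $r\geq2$.
\end{enumerate}
Let $L_S$ be the semilattice of non-empty finite closed sets. The previous proof shows
without change that ($*$) holds, that each $\dn x$ is finite, and that
$\mathcal{S}(L_S)=\KK$. Let $W_S$ be given by Theorem \ref{lattice}. Since
$\mathcal{E}(W_S)\cong L_S$, it suffices to recover $S$ from the ordered set $L_S$.

Call $x\in L_S$ \textit{linear} if $\dn x$ is totally ordered. In that case the
closures of the elements of $x$ are nested, so $x$ is the closure of a single element.
Thus the linear elements are the sets $\{v\}$, $\{v(\mu),z_\mu\}$, and
$\{w_{v,n,1},\ldots,w_{v,n,r}\}$, and for these $|\dn x|$ is $1$, $2$, and $r$,
respectively. Hence an integer $n>2$ belongs to $S$ if and only if $|\dn x|=n$ for some
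$x$ which is maximal among the linear elements. \end{proof}

\begin{cor}\label{groups}
For each admissible group $G$ there are $2^{\aleph_0}$ pairwise non-homeomorphic \rirr\
Whitehead manifolds $W$ with the following property. A group is isomorphic to the
fundamental group of a 3-manifold covered by $W$ if and only if it is isomorphic to a
subgroup of $G$.
\end{cor}

\begin{proof} We need a complex $\KK$ on whose vertices $G$ acts freely and for which
$\Aut(\KK)=G$. If $G$ is trivial take a point. Otherwise $G$ is infinite, and we use
Frucht's construction \cite{Fr}. List the non-trivial elements of $G$ as
$s_1,s_2,\ldots$. Start with $G$ as a set of vertices. For each $g$ and $k$ join $g$ to
$gs_k$ by a path $g,u,u',gs_k$ through two new vertices. Attach a new path of length
$2k-1$ at $u$ and one of length $2k$ at $u'$. Left multiplication gives an action of
$G$ which is free on the vertices of this graph $\KK$. An automorphism $f$ of $\KK$
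preserves $G$, which is the set of vertices of infinite degree. It satisfies
$f(gs_k)=f(g)s_k$ and is determined by its restriction to $G$. So $\Aut(\KK)=G$.

Let $W$ be any of the manifolds given for this $\KK$ by Theorem \ref{many}. Every
subgroup of $G$ acts on $W$ by covering translations. Conversely, by Proposition
\ref{facts}(3) any group of covering translations of $W$ acts freely on the non-empty
set of vertices of $\SW$. It therefore embeds in $\Aut(\SW)\cong G$. \end{proof}

\begin{thebibliography}{99}

\bibitem{BT} M. G. Brin and T. L. Thickstun, \textit{Open, irreducible 3-manifolds
which are end 1-movable}, Topology \textbf{26} (1987), 211--233.

\bibitem{De} H. Debrunner, \textit{\"Uber den Zerfall von Verkettungen}, Math. Z.
\textbf{85} (1964), 154--168.

\bibitem{EK} R. D. Edwards and R. C. Kirby, \textit{Deformations of spaces of
imbeddings}, Ann. of Math. (2) \textbf{93} (1971), 63--88.

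\bibitem{Fr} R. Frucht, \textit{Herstellung von Graphen mit vorgegebener abstrakter
Gruppe}, Compositio Math. \textbf{6} (1939), 239--250.

\bibitem{He} J. Hempel, \textit{3-Manifolds}, Ann. of Math. Studies 86, Princeton
University Press, 1976.

\bibitem{Ja} W. Jaco, \textit{Lectures on three-manifold topology}, CBMS Regional
Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem{Kan} T. Kanenobu, \textit{Hyperbolic links with Brunnian properties}, J. Math.
Soc. Japan \textbf{38} (1986), 295--308.

\bibitem{Kaw} A. Kawauchi, \textit{Almost identical imitations of $(3,1)$-dimensional
manifold pairs}, Osaka J. Math. \textbf{26} (1989), 743--758.

\bibitem{MT} J. Morgan and G. Tian, \textit{The geometrization conjecture}, Clay
Mathematics Monographs 5, Amer. Math. Soc., 2014.

\bibitem{MyExcel} R. Myers, \textit{Excellent 1-manifolds in compact 3-manifolds},
Topology Appl. \textbf{49} (1993), 115--127.

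\bibitem{MyFree} R. Myers, \textit{Contractible open 3-manifolds with free covering
translation groups}, arXiv:math/9612214.

\bibitem{MyPlanes} R. Myers, \textit{$\R^2$-irreducible universal covering spaces of
$\mathbf{P}^2$-irreducible open 3-manifolds}, arXiv:math/9612215.

\bibitem{MyEndcov} R. Myers, \textit{End reductions and covering translations of
contractible open 3-manifolds}, arXiv:math/0209397.

\bibitem{MyComplex} R. Myers, \textit{The complex of end reductions of a contractible
open 3-manifold: constructing 1-dimensional examples}, arXiv:math/0405380.

\bibitem{MyGT} R. Myers, \textit{End reductions, fundamental groups, and covering
spaces of irreducible open 3-manifolds}, Geom. Topol. \textbf{9} (2005), 971--990.

\bibitem{ST} P. Scott and T. Tucker, \textit{Some examples of exotic non-compact
3-manifolds}, Quart. J. Math. Oxford (2) \textbf{40} (1989), 481--499.

\bibitem{Wr} D. G. Wright, \textit{Contractible open manifolds which are not covering
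spaces}, Topology \textbf{31} (1992), 281--291.

\end{thebibliography}

\end{document}
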